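# A short proof of the Azzam–Tolsa–Toro rectifiability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam, Tolsa and Toro proved that a Radon measure is rectifiable on the set where it is pointwise doubling and its $\alpha$-numbers are square integrable. We give a short, self-contained proof in every dimension and codimension. Composing averaged projections from fine scales to coarse ones gives a bi-Lipschitz chart. In this chart a weighted sum of squares decreases from each scale to the next, which gives an $L^2$ density. No stopping time or harmonic analysis is needed.

## 1. Introduction

Fix integers $1\le d\le n$ and a Radon measure $\mu$ on $\mathbb R^n$. Balls are open, and $\mathcal H^d$ is normalized to agree with Lebesgue measure on $d$-planes. A measure is *$d$-rectifiable* if it is absolutely continuous with respect to $\mathcal H^d$ and is carried by countably many Lipschitz images of $\mathbb R^d$.

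A *flat measure* is a measure $c\,\mathcal H^d|_L$, where $c\ge0$ and $L$ is an affine $d$-plane. For a ball $B$ let
$$F_B(\mu,\lambda)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\lambda\Big| : \operatorname{Lip}f\le1,\ f=0\text{ outside }B\Big\}.$$
Requiring $f$ to have compact support in $B$ gives the same supremum. For $x\in\operatorname{supp}\mu$ put
$$\Delta(x,r)=\inf_{\lambda\text{ flat}}F_{B(x,r)}(\mu,\lambda),\qquad \alpha(x,r)=\frac{\Delta(x,r)}{r\,\mu(B(x,r))}.$$
These are Tolsa's $\alpha$-numbers [T1], normalized as in [ATT]. We discard the null set $\mathbb R^n\setminus\operatorname{supp}\mu$, where they are undefined at small scales.

**Theorem 1** (Azzam–Tolsa–Toro [ATT]). *Let $E$ be a Borel set such that every $x\in E$ satisfies*
$$\int_0^1\alpha(x,r)^2\,\frac{dr}r<\infty\qquad\text{and}\qquad\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty.\tag{1}$$
*Then $\mu|_E$ is $d$-rectifiable.*

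### Previous results

Azzam, David and Toro [ADT] proved rectifiability of doubling measures under a similar condition with the first power in place of the square. Orponen [O] obtained the square when $n=d=1$. Theorem 1 is the main theorem of [ATT], where it is also shown that the doubling hypothesis cannot be dropped. Conversely, rectifiable measures satisfy (1) almost everywhere; the square function estimate in that direction is due to Tolsa [T2].

The proof in [ATT] runs a stopping time with four stopping conditions. It builds a Lipschitz graph using the David–Toro parametrization theorem [DT], and then an auxiliary Ahlfors regular measure on the graph. It also uses the estimates of [T1] on Lipschitz graphs, Littlewood–Paley and Calderón–Zygmund theory, and a rectifiability criterion of Badger and Schul [BS]. Dąbrowski [D] proved a related criterion, with a $\beta_2$ square function in place of doubling, by a similar scheme using David–Mattila cubes and Dorronsoro's theorem. I know of no earlier proof of Theorem 1 that avoids this machinery.

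### What is new

The contribution of this paper is a proof of Theorem 1 that uses only calculus, linear algebra and basic measure theory. None of the results above is used. We prove the theorem in the following form.

**Theorem 2.** *The set of all $x\in\operatorname{supp}\mu$ satisfying (1) is covered by countably many compact sets $K$ with the following property. There is a map $G:K\to\mathbb R^d$ such that*
$$\tfrac13|x-z|\le|G(x)-G(z)|\le3|x-z|\qquad(x,z\in K),\tag{2}$$
*and the image measure $G_\#(\mu|_K)$ has a density in $L^2(\mathbb R^d)$.*

Theorem 1 follows at once. The map $G^{-1}$ extends to a Lipschitz map on $\mathbb R^d$ whose image contains $K$. If $\mathcal H^d(Z)=0$, then $G(Z\cap K)$ is Lebesgue null, so $\mu(Z\cap K)=0$.

Two choices make the proof short.

1. We compose projections *from fine scales to coarse ones*. This gives smooth maps $G_k:\mathbb R^n\to\mathbb R^d$ converging to $G$ on the good set. No surface has to be constructed, and no bound on $\mu(B(x,r))/r^d$ is needed.
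2. We measure density with *tent functions* pulled back by $G_k$. Tents are Lipschitz, so $\alpha$-numbers control their integrals directly. Each tent is also an exact positive combination of tents of half the size. The resulting densities form a supermartingale up to relative errors of order $\alpha^2$. Mass lying away from the good set is discarded without being estimated, because discarding it only helps the inequality.

Several ingredients are classical, although we prove all that we need. Lemma 3 is standard; compare [T1] and [ATT, §3]. Averaged projections and their quadratic distortion come from the method of Reifenberg [R], Toro [To] and David–Toro [DT]. An $L^2$ bound for a density is also a step in [ATT]. The principle that square-summable relative increments give absolute continuity goes back to Kakutani [K] and Kabanov–Liptser–Shiryaev [KLS], and a dyadic form of it underlies [O].

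## 2. Approximating planes

Let $r_k=2^{-k}$ and $\delta=10^{-3}$. For $x\in\operatorname{supp}\mu$ put
$$b_k(x)=\frac{\Delta(x,8r_k)}{r_k\,\mu(B(x,r_k))}.$$
Suppose that $x$ satisfies (1), and let $M$ be an integer larger than the upper limit in (1). Since $\Delta(x,\cdot)$ is nondecreasing, $b_k(x)\le16M^4\alpha(x,s)$ for all large $k$ and all $s\in[8r_k,16r_k]$. Hence $\sum_k b_k(x)^2<\infty$.

Let $\varepsilon=\varepsilon(n,M)>0$ be small enough for the finitely many requirements below. The points satisfying (1) are covered by countably many nonempty sets $X\subset\operatorname{supp}\mu$, each of which satisfies, for some integers $M$ and $j$ and for all $x\in X$,
$$\operatorname{diam}X<r_j,\qquad \mu(B(x,2r))\le M\mu(B(x,r))\ \ (0<r\le2r_j),\qquad\sum_{k\ge j}b_k(x)^2\le\varepsilon^2.$$
Fix one such set $X$; we will not need it to be measurable. After a dilation we may assume that $j=0$. We shall prove that $K=\overline X$ has the property in Theorem 2.

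From now on, constants $C$ and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n$ and $M$. In particular they do not depend on $\varepsilon$.

We replace $b_k$ by a slowly varying majorant. On $X$ define
$$a_0=\varepsilon+b_0,\qquad a_{k+1}=\tfrac34a_k+b_{k+1}.$$
Then $a_k>b_k$ and $\inf_Xa_k>0$. Moreover,
$$\sum_{k\ge0}a_k^2\le64\varepsilon^2,\qquad a_{k+1}\approx a_k,\qquad\sum_{j=0}^k\frac{a_j}{r_j}\le3\,\frac{a_k}{r_k}.\tag{3}$$
The first bound holds because $(a_k)$ is the convolution of $((3/4)^k)$ with a sequence of $\ell^2$ norm at most $2\varepsilon$. The other two follow from $b_{k+1}\le2Mb_k$ and $a_{k+1}\ge\frac34a_k$.

For $x\in X$ and $k\ge0$, write $B_k=B(x,r_k)$ and choose a flat measure $\lambda_k=c_k\mathcal H^d|_{L_k}$ with
$$F_{B(x,8r_k)}(\mu,\lambda_k)\le a_kr_k\,\mu(B_k).\tag{4}$$
Let $\pi_k$ be the orthogonal projection onto $L_k$, let $P_k$ be its linear part, and let $P_k^\perp=I-P_k$. Put
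$$h_k(y)=\operatorname{dist}(y,L_k)+a_kr_k.$$
All these objects depend on $x$, which we display only when necessary.

Call a plane a *neighbour* of $L_k(x)$ if it is either $L_{k+1}(x)$, or $L_k(z)$ for some $z\in X$ with $|z-x|\le3r_k$ and $a_k(z)\le2a_k(x)$.

**Lemma 3.** *For $x\in X$ and $k\ge0$ the following hold.*

- (a) *$\operatorname{dist}(z,L_k)\le\delta r_k$ for all $z\in X\cap B_k$.*
- (b) *$c_k\approx\mu(B_k)/r_k^d$.*
- (c) *$\int_{B_k}h_k\,d\mu\lesssim a_kr_k\,\mu(B_k)$.*
- (d) *If $\pi'$ is the projection onto a neighbour of $L_k$, and $P'$ is its linear part, then $\|P'-P_k\|\lesssim a_k$, and $|\pi'-\pi_k|\lesssim a_kr_k$ on $B_k$.*

*Proof.* Drop the index $k$. Let $\lambda'=c'\mathcal H^d|_{L'}$ be the flat measure belonging to a neighbour $L'$, possibly $L$ itself. By (3), (4) and doubling,
$$F_{B(x,2r)}(\mu,\lambda')\lesssim ar\mu(B).\tag{5}$$
We prove (a) and (b) for every such $\lambda'$.

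If $L'$ missed $B(z,\delta r)$, testing (5) with $(\delta r-|y-z|)_+$ would give
$$\mu(B(z,\delta r/2))\lesssim a\mu(B)\lesssim\varepsilon\mu(B(z,2r)).$$
For small $\varepsilon$ this contradicts doubling at $z$, so (a) holds. The test function $(r-|y-x|)_+$ has $\mu$-integral $\approx r\mu(B)$ and, by (a), $\lambda'$-integral $\approx c'r^{d+1}$. With (5) this gives (b).

Let $\zeta$ be $1/r$-Lipschitz with $\mathbf 1_B\le\zeta\le\mathbf 1_{B(x,2r)}$. The function $f=\zeta\operatorname{dist}(\cdot,L)$ is $4$-Lipschitz and vanishes on $L$. So (4) gives $\int f\,d\mu\lesssim ar\mu(B)$, which proves (c).

By (5), also $\int f\,d\lambda'\lesssim ar\mu(B)$. Thus the affine map $y\mapsto y-\pi(y)$ has mean length $O(ar)$ on the disc $L'\cap B$, whose radius is $\approx r$. All norms on the space of affine maps on the unit disc are equivalent. Hence this map is $O(ar)$ everywhere on $L'\cap B$, and its linear part satisfies $\|(I-P)P'\|\lesssim a$. Exchanging $\lambda$ and $\lambda'$ and taking adjoints gives $\|P(I-P')\|\lesssim a$. Therefore
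$$P-P'=P(I-P')-(I-P)P'=O(a).$$
Finally, $\pi'-\pi$ is $O(ar)$ on $L'\cap B$ and has derivative $O(a)$, so it is $O(ar)$ on $B$. ∎

## 3. The chart

For each $k\ge1$ take a smooth nonnegative partition of unity $(\eta_i)$ on $\mathbb R^n$ whose supports have diameter at most $r_k$ and bounded overlap, with $|D^m\eta_i|\lesssim r_k^{-m}$ for $m=1,2$. For $k=0$ take the single function $1$. In both cases the set
$$X_i=\{x\in X:B(x,r_k)\text{ meets }\operatorname{supp}\eta_i\}$$
has diameter at most $3r_k$. Discard the indices with $X_i=\emptyset$. For the others, choose $x_i\in X_i$ with $a_k(x_i)\le2\inf_{X_i}a_k$. Let $\pi^i$ be the projection onto $L_k(x_i)$, with linear part $P^i$. Define
$$\sigma_k=\sum_i\eta_i\,\pi^i,\qquad G_k=\sigma_0\circ\sigma_1\circ\dots\circ\sigma_k.$$
The map $\sigma_0$ is the projection onto a single $d$-plane, which we identify isometrically with $\mathbb R^d$. So $G_k$ is a smooth map from $\mathbb R^n$ to $\mathbb R^d$.

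**Lemma 4.** *For $x\in X$ and $k\ge0$ the following hold.*

- (a) *There is a linear map $T:\mathbb R^n\to\mathbb R^d$ such that $\frac12|P_kv|\le|Tv|\le2|P_kv|$ for all $v$, and $\|DG_k-T\|\lesssim a_k$ on $B_k$.*
- (b) *$|G_{k+1}-G_k|\lesssim a_kh_k$ on $B_{k+1}$.*

*Proof.* **One step.** On $B_k$ we have $\sum_i\eta_i=1$, and only neighbours of $L_k$ contribute to $\sigma_k$. Since $\sigma_k-\pi_k=\sum_i\eta_i(\pi^i-\pi_k)$ there, Lemma 3(d) gives
$$|D^m(\sigma_k-\pi_k)|\lesssim a_kr_k^{1-m}\quad\text{on }B_k\qquad(m=0,1,2).\tag{6}$$
Apply this at level $k+1$, and use Lemma 3(d) to replace $\pi_{k+1}$ by $\pi_k$. For some constant $C_1$ we get
$$|\sigma_{k+1}-\pi_k|\le C_1a_kr_k,\qquad\|P_k^\perp D\sigma_{k+1}\|\lesssim a_k\qquad\text{on }B_{k+1}.\tag{7}$$
Also $|\pi_k(y)-x|\le(\frac12+\delta)r_k$ for $y\in B_{k+1}$. Hence $\sigma_{k+1}$ maps $B_{k+1}$ into the slab
$$S_k=\{y\in B_k:\operatorname{dist}(y,L_k)\le C_1a_kr_k\}.$$

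For $y\in B_k$ and each contributing index $i$, put $w_i=\pi^i(y)-y$. Since $P^iw_i=0$, Lemma 3(d) gives
$$|w_i|\lesssim h_k(y),\qquad|P_kw_i|=|(P_k-P^i)w_i|\lesssim a_kh_k(y).\tag{8}$$
We have $\sigma_k(y)=y+\sum_i\eta_iw_i$, so
$$D\sigma_k(y)=Q+N,\qquad Q=\sum_i\eta_iP^i,\qquad N=\sum_iw_i\otimes\nabla\eta_i.$$
Suppose that $y\in S_k$. Then $\|N\|\lesssim a_k$ and $\|P_kN\|\lesssim a_k^2$ by (8). As $Q=P_k+O(a_k)$, it follows that $|(Q+N)v|^2=|Qv|^2+O(a_k^2)|v|^2$. Moreover,
$$|v|^2\ge|Qv|^2\ge2\langle Qv,v\rangle-|v|^2=|v|^2-2\sum_i\eta_i|v-P^iv|^2.$$
Thus, for $y\in S_k$ and $v\in\mathbb R^n$,
$$(1-Ca_k^2)|v|^2-4|P_k^\perp v|^2\ \le\ |D\sigma_k(y)v|^2\ \le\ (1+Ca_k^2)|v|^2.\tag{9}$$

**Proof of (a).** Given $y\in B_k$, put $y_k=y$, $y_{j-1}=\sigma_j(y_j)$ and $A_j=D\sigma_j(y_j)$. Then $DG_k(y)=A_0\cdots A_k$. For $j<k$ we have $y_j\in S_j$, so $\|A_j\|\le1+Ca_j^2$ by (9). Also $\|A_k\|\le1+C\varepsilon$ by (6). By (3), every product of consecutive $A_j$ therefore has norm at most $2$.

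Differentiate the product $A_0\cdots A_k$ in $y$, noting that the derivative of $y_j$ is $A_{j+1}\cdots A_k$. By (6) and (3),
$$\|D^2G_k(y)\|\le8\sum_{j=0}^k\|D^2\sigma_j(y_j)\|\lesssim\sum_{j=0}^k\frac{a_j}{r_j}\lesssim\frac{a_k}{r_k}.$$
So $DG_k$ oscillates by $O(a_k)$ on $B_k$.

Now take $y=\pi_k(x)\in S_k$ and define $T=DG_k(y)P_k$. Then $|Tv|\le2|P_kv|$. Since $\|A_kP_k^\perp\|\lesssim a_k$ by (6), we have $\|DG_k-T\|\lesssim a_k$ at $y$, and hence throughout $B_k$.

For the lower bound, let $v_k$ be a unit vector parallel to $L_k$, and put $v_{j-1}=A_jv_j$ for $0\le j\le k$. Then $|v_j|\le2$, and $|P_j^\perp v_j|\lesssim a_j$ by (7). So (9) gives $|v_{j-1}|^2\ge|v_j|^2-Ca_j^2$. Summing over $j$ yields
$$|Tv_k|^2=|v_{-1}|^2\ge1-C\varepsilon^2\ge\tfrac14.$$

**Proof of (b).** Let $y\in B_{k+1}$ and $w=\sigma_{k+1}(y)-y$. By Lemma 3(d), $h_{k+1}(y)\lesssim h_k(y)$ and $\|P_{k+1}-P_k\|\lesssim a_k$. So (8) at level $k+1$ gives $|w|\lesssim h_k(y)$ and $|P_kw|\lesssim a_kh_k(y)$. Both $y$ and $y+w$ lie in $B_k$, so by (a),
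$$|G_{k+1}(y)-G_k(y)|=|G_k(y+w)-G_k(y)|\le|Tw|+Ca_k|w|\lesssim a_kh_k(y).\qquad∎$$

By Lemma 4(b), $|G_{k+1}-G_k|\lesssim\varepsilon r_k$ on $X$. Hence $G=\lim_kG_k$ exists on $X$, and $|G-G_k|\le\delta r_k$ there. With Lemma 4(a) this gives
$$|G_k(y)-G(x)-T(y-x)|\le2\delta r_k\qquad(y\in B_k).\tag{10}$$
Given distinct $x,z\in X$, choose $k\ge0$ with $r_k/2\le|z-x|<r_k$. By (10) and Lemma 3(a),
$$|G(z)-G(x)-T(z-x)|\le6\delta|z-x|,\qquad|P_k^\perp(z-x)|\le4\delta|z-x|.$$
The bounds on $T$ now give (2) on $X$. By continuity, $G$ extends to $K=\overline X$ and satisfies (2) there.

## 4. The density

Let $\ell_k=\delta r_k/(2\sqrt d)$. Let $\mathcal T_k$ be the family of *tents*
$$\phi(\xi)=\prod_{i=1}^d\Big(1-\frac{|\xi_i-p_i|}{\ell_k}\Big)_+\qquad(\xi\in\mathbb R^d)$$
with centres $p=p_\phi\in\ell_k\mathbb Z^d$. They form a partition of unity. Each has integral $\ell_k^d$, Lipschitz constant $O(1/r_k)$, and support of diameter $\delta r_k$.

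For $\phi\in\mathcal T_k$ and $\psi\in\mathcal T_{k+1}$ put $q_{\phi\psi}=2^{-d}\phi(p_\psi)$. Then
$$\phi=2^d\sum_\psi q_{\phi\psi}\,\psi,\qquad\sum_\psi q_{\phi\psi}=1,\qquad\sum_\phi q_{\phi\psi}=2^{-d}.\tag{11}$$
Indeed, for $d=1$ a tent is the sum of three tents of half the width with coefficients $\frac12,1,\frac12$. The general case follows by taking products. Call $\psi$ a *child* of $\phi$ if $q_{\phi\psi}>0$. In that case $\{\psi>0\}\subset\{\phi>0\}$.

Define the cutoffs
$$\chi_k(y)=\min\Big\{1,\Big(2-\frac{\operatorname{dist}(y,X)}{10\delta r_k}\Big)_+\Big\},$$
and note that $\chi_{k+1}\le\chi_k$. For $\phi\in\mathcal T_k$ put
$$f_\phi=\chi_k\cdot(\phi\circ G_k),\qquad u(\phi)=\ell_k^{-d}\int f_\phi\,d\mu,\qquad X_\phi=\{x\in X:\phi(G(x))>0\}.$$
We first show that nearby tents see almost the same density.

**Lemma 5.** *For $x\in X$ and $k\ge0$ there is a number $t_k\approx\mu(B_k)/r_k^d$ with the following property. If $\phi\in\mathcal T_k$ is supported in $\overline{B}(G(x),2\delta r_k)$, then $f_\phi=0$ outside $B_k$, and*
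$$|u(\phi)-t_k|\lesssim a_kt_k.$$

*Proof.* Suppose that $f_\phi(y)\ne0$. Then $|G_k(y)-G(x)|\le2\delta r_k$, and some $z\in X$ satisfies $|y-z|<20\delta r_k$. By (10) at the point $z$, we have $|G_k(y)-G(z)|\le42\delta r_k$. So (2) gives $|z-x|\le132\delta r_k$, and hence $|y-x|<r_k/2$.

Thus $f_\phi$ vanishes outside $B(x,r_k/2)$. By Lemma 4(a), $\operatorname{Lip}f_\phi\lesssim1/r_k$. So (4) gives
$$\int f_\phi\,d\mu=\int f_\phi\,d\lambda_k+O(a_k\mu(B_k)).$$

Let $\Lambda(y)=G_k(x)+T(y-x)$, with $T$ as in Lemma 4(a). Then $|G_k-\Lambda|\lesssim a_kr_k$ on $B_k$. If $y\in L_k$ and $\phi(\Lambda(y))\ne0$, then $|T(y-x)|\le3\delta r_k$ and $|P_k^\perp(y-x)|\le\delta r_k$. Hence $|y-x|\le7\delta r_k$ and $\chi_k(y)=1$. On $L_k$ we therefore have
$$f_\phi-\phi\circ\Lambda=\chi_k\cdot(\phi\circ G_k-\phi\circ\Lambda),$$
and this is $O(a_k)$ on $L_k\cap B_k$ and zero on $L_k\setminus B_k$.

Let $J\in[2^{-d},2^d]$ be the Jacobian of the affine bijection $\Lambda:L_k\to\mathbb R^d$. Then $\int\phi\circ\Lambda\,d\lambda_k=c_k\ell_k^d/J$. By Lemma 3(b), the number $t_k=c_k/J$ has the required properties. ∎

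The next inequality is the main point of the proof.

**Lemma 6.** *There is a constant $C_0$ such that, for $\phi\in\mathcal T_k$ and every $x\in X_\phi$,*
$$\sum_\psi q_{\phi\psi}\,u(\psi)^2\le\big(1+C_0a_k(x)^2\big)\,u(\phi)^2.$$

*Proof.* The left side is a squared mean plus a variance, and we bound each. The tent $\phi$ and all its children are supported in the closed ball about $G(x)$ of radius $\delta r_k=2\delta r_{k+1}$. So Lemma 5 applies to all of them. Together with doubling, it gives
$$u(\phi)\approx\mu(B_k)/r_k^d\approx t_{k+1}.$$

By (11), and because $f_\psi=0$ outside $B_{k+1}$ for each child $\psi$, the mean is
$$m:=\sum_\psi q_{\phi\psi}u(\psi)=\ell_k^{-d}\int_{B_{k+1}}\chi_{k+1}\cdot(\phi\circ G_{k+1})\,d\mu.$$
By Lemma 4(b) and $\chi_{k+1}\le\chi_k$, the integrand is at most $f_\phi+Ca_kh_k/r_k$. Integrating $h_k$ with Lemma 3(c) gains a second factor $a_k$:
$$0\le m\le u(\phi)+Ca_k^2\,\mu(B_k)/r_k^d\le(1+Ca_k^2)\,u(\phi).$$
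By Lemma 5 at level $k+1$, the variance satisfies
$$\sum_\psi q_{\phi\psi}u(\psi)^2-m^2\le\sum_\psi q_{\phi\psi}\big(u(\psi)-t_{k+1}\big)^2\lesssim a_k^2\,u(\phi)^2.$$
These two bounds prove the lemma. ∎

**End of the proof of Theorem 2.** For $\phi\in\mathcal T_k$ define
$$W(\phi)=\sup_{x\in X_\phi}\ \prod_{j=0}^{k-1}\big(1+C_0a_j(x)^2\big)^{-1},$$
with $W(\phi)=0$ if $X_\phi=\emptyset$. By (3), $W(\phi)\approx1$ whenever $X_\phi\ne\emptyset$. Consider the energy
$$\mathcal E_k=\ell_k^d\sum_{\phi\in\mathcal T_k}W(\phi)\,u(\phi)^2.$$
It is finite, because $G(X)$ is bounded. We claim that $\mathcal E_{k+1}\le\mathcal E_k$.

If $\psi$ is a child of $\phi\in\mathcal T_k$, then $X_\psi\subset X_\phi$. When $X_\phi\neq\emptyset$, it follows that
$$W(\psi)\le\frac{W(\phi)}{\inf_{x\in X_\phi}\big(1+C_0a_k(x)^2\big)}.$$
Lemma 6 holds for every $x\in X_\phi$, so
$$\sum_\psi q_{\phi\psi}W(\psi)u(\psi)^2\le W(\phi)u(\phi)^2.$$
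When $X_\phi=\emptyset$, both sides of this inequality vanish. Multiply it by $\ell_k^d$ and sum over $\phi$. Since $\ell_k^d\sum_\phi q_{\phi\psi}=\ell_{k+1}^d$, the claim follows.

Now let $\nu=G_\#(\mu|_K)$, and put $\nu_\phi=\ell_k^{-d}\int\phi\,d\nu$ for $\phi\in\mathcal T_k$. If $X_\phi=\emptyset$, then $\phi\circ G=0$ on $K$ by continuity, so $\nu_\phi=0$. If $x\in X_\phi$, then $\phi\circ G=0$ on $K\setminus B(x,r_k)$ by (2), so Lemma 5 gives
$$\nu_\phi\le\ell_k^{-d}\mu(B(x,r_k))\lesssim u(\phi).$$
By convexity, the functions $g_k=\sum_{\phi\in\mathcal T_k}\nu_\phi\,\phi$ therefore satisfy
$$\int_{\mathbb R^d}g_k^2\le\ell_k^d\sum_{\phi\in\mathcal T_k}\nu_\phi^2\lesssim\mathcal E_k\le\mathcal E_0.$$
For $f\in C_c(\mathbb R^d)$, uniform continuity gives $\int fg_k\to\int f\,d\nu$. Hence
$$\Big|\int f\,d\nu\Big|\lesssim\mathcal E_0^{1/2}\,\|f\|_{L^2},$$
and so $\nu$ has a density in $L^2(\mathbb R^d)$. This proves Theorem 2, and with it Theorem 1. ∎

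## References

[ADT] J. Azzam, G. David and T. Toro, *Wasserstein distance and the rectifiability of doubling measures: part I*, Math. Ann. 364 (2016), 151–224.

[ATT] J. Azzam, X. Tolsa and T. Toro, *Characterization of rectifiable measures in terms of α-numbers*, Trans. Amer. Math. Soc. 373 (2020), 7991–8037. arXiv:1808.07661.

[BS] M. Badger and R. Schul, *Two sufficient conditions for rectifiable measures*, Proc. Amer. Math. Soc. 144 (2016). arXiv:1412.8357.

[D] D. Dąbrowski, *Sufficient condition for rectifiability involving Wasserstein distance $W_2$*, J. Geom. Anal. 31 (2021). arXiv:1904.11004.

[DT] G. David and T. Toro, *Reifenberg parameterizations for sets with holes*, Mem. Amer. Math. Soc. 215 (2012), no. 1012.

[K] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948), 214–224.

[KLS] Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev, *Absolute continuity and singularity of locally absolutely continuous probability distributions. I*, Math. USSR-Sb. 35 (1979), 631–680.

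[O] T. Orponen, *Absolute continuity and α-numbers on the real line*, Anal. PDE 12 (2019). arXiv:1703.02935.

[R] E. R. Reifenberg, *Solution of the Plateau problem for m-dimensional surfaces of varying topological type*, Acta Math. 104 (1960), 1–92.

[T1] X. Tolsa, *Uniform rectifiability, Calderón–Zygmund operators with odd kernel, and quasiorthogonality*, Proc. London Math. Soc. 98 (2009), 393–426.

[T2] X. Tolsa, *Characterization of n-rectifiability in terms of Jones' square function: part I*, Calc. Var. Partial Differential Equations 54 (2015). arXiv:1501.01569.

[To] T. Toro, *Geometric conditions and existence of bi-Lipschitz parameterizations*, Duke Math. J. 77 (1995), 193–227.
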